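# When is the bootstrap particle filter stable? Time-uniform Monte Carlo rates and a linear Gaussian counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douc, Moulines and Olsson proved that the asymptotic variance of the bootstrap particle filter is tight in time on noncompact spaces. We study the error for a finite number $N$ of particles. We exhibit a stationary, correctly specified linear Gaussian model satisfying their assumptions in which the filter is not consistent uniformly in time. For their nonlinear class we show that tightness of the particles, uniform consistency and a time-uniform central limit theorem are equivalent. A drift condition on the log-likelihood then gives nonasymptotic, time-uniform bounds of order $N^{-1/2}$ with unbounded random observations. These cover noisily observed contractive autoregressions and the stochastic volatility model.

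## 1. Introduction

### 1.1 The problem

Let $Q$ be a Markov kernel on $\mathbb R^d$, $\chi$ an initial law and $g(x,y)>0$ a likelihood. The data $Y=(Y_k)_{k\in\mathbb Z}$ are stationary and ergodic, and $g_k=g(\cdot,Y_k)$. The model is *correctly specified* if $Y$ is the observation process of the corresponding hidden Markov model and $\chi$ is invariant for $Q$. We assume this only where stated.

The predictor and filter are given by
$$\eta_0=\chi,\qquad \pi_kh=\eta_k(g_kh)/\eta_kg_k,\qquad \eta_{k+1}=\pi_kQ .$$
The bootstrap filter starts from $\mu_0=\chi$. At time $k$ it draws $N$ conditionally independent particles $\xi_k^i$ from $\mu_k$, with empirical measure $\eta_k^N$, and sets
$$\pi_k^Nh=\eta_k^N(g_kh)/\eta_k^Ng_k,\qquad \mu_{k+1}=\pi_k^NQ .$$
Test functions $h$ are bounded and measurable, with supremum norm $\|h\|$. We write $E_Y,P_Y$ for conditioning on $Y$. For $k\le l$ put
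$$L_{k,l}f=g_kQ\big(g_{k+1}\cdots Q(g_lf)\big),\qquad H_{k,l}=\frac{L_{k,l}1}{\eta_kL_{k,l}1},\qquad \varphi_{k,l}=\frac{L_{k,l}(h-\pi_lh)}{\eta_kL_{k,l}1}.$$
For fixed $n$ and $Y$, the error $\sqrt N(\pi_n^Nh-\pi_nh)$ is asymptotically normal with variance $\sigma_n^2(h)=\sum_{k=0}^n\eta_k(\varphi_{k,n}^2)$ [4, 7].

In practice $N$ is fixed and $n$ grows, so one wants
$$\sup_{n\ge0}E|\pi_n^Nh-\pi_nh|^p\le C\|h\|^pN^{-p/2}\qquad\text{for all }N\text{ and }h.\tag{U$_p$}$$

### 1.2 Previous results

* Bounds of type (U$_p$) hold under strong mixing of $Q$, which essentially requires a compact space (Del Moral and Guionnet [5]; Del Moral [2]). The noncompact results in [12, 14, 16] modify the algorithm.
* Van Handel [17] proved consistency of time averages, without a rate, for correctly specified ergodic models whose particle system is tight. He left open whether tightness holds under minimal ergodicity assumptions.
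* Whiteley [18] and Douc, Moulines and Olsson [7] controlled the asymptotic variance on noncompact spaces. The latter show that $(\sigma_n^2(h))_n$ is tight for stationary ergodic data. Here $N\to\infty$ is taken first.
* Caffarel, Del Moral and de Montella [1] proved time-uniform $L^p$ estimates under Lyapunov conditions holding uniformly in time. These cover contractive linear Gaussian models with $Y\equiv0$. They also showed divergence for an *unstable* signal.
* Del Moral and Gerber [3] bound the maximal error up to time $T$, with probability $1-q$, by $C\varepsilon\log(1+1/\varepsilon)$, where $\varepsilon^2=(1+\log(T/q))/N$. They allow unstable signals. The bound grows with $T$, and their condition on the data holds for model-generated observations only on finite horizons.

To my knowledge, (U$_p$) was open even for van Handel's introductory example $X_{k+1}=0.9X_k+U_{k+1}$, $Y_k=X_k+V_k$ with Gaussian noises.

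### 1.3 New results

The first result shows that a stable signal, correct specification and a tight asymptotic variance are together insufficient.

**Theorem 1.** Write $\psi(z)=(1+z^2)(1+z/\sqrt3)^6=\sum_{j=0}^8\psi_jz^j$. For $0<r<1$ consider the stationary model
$$\sum_{j=0}^8\psi_jr^jX_{n-j}=U_n,\qquad Y_n=X_n+V_n,$$
with independent standard normal noises. Run the correctly specified bootstrap filter for the state $(X_n,\dots,X_{n-7})$. Let $\mathcal L_n^N$ be the event that the first coordinates of all particles at time $n$ have the same sign and modulus at least $\sqrt{\log N}$. There are $r_0<1$ and $\beta<\infty$ such that, for every $r\in(r_0,1)$,
$$\lim_{N\to\infty}\ \inf_{n\ge N^\beta}P(\mathcal L_n^N)=1 .$$
The same conclusion holds for some model $\mathbf X_{n+1}=A\mathbf X_n+\mathbf U_{n+1}$, $\mathbf Y_n=\mathbf X_n+\mathbf V_n$ on $\mathbb R^8$, with $A$ of spectral radius less than one, $\mathbf U_n$ nondegenerate Gaussian and $\mathbf V_n$ standard Gaussian.

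Since $E\pi_n=\chi$, uniform consistency fails, even for time averages. The long-run mean squared error of the estimated posterior mean is at least $(1-o(1))\log N$.

The autoregression is observable and controllable, so its asymptotic variance is tight by [7, §4.1]. It also satisfies the ergodicity, nondegeneracy and continuity assumptions of [17], so van Handel's question has a negative answer.

The second model appears to be incompatible with the sufficient condition for tightness in [17, §4.2]. The theorem of [17] that assumes tightness is unaffected, and no result of [17] is used here.

For the positive results put $\ell_k=-\log g_k$. Our basic assumption is essentially the nonlinear class of [7, §4.2]. The bound $g\le1$ is a normalization, since multiplying $g$ by a function of $y$ changes nothing.

**(H1)** $Q$ has a bounded, continuous, positive density $q$. Each $g(\cdot,y)$ is continuous, takes values in $(0,1]$ and vanishes at infinity. For some closed ball $D$ of positive radius, $\chi(D)>0$ and $E\sup_D\ell_0<\infty$.

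**Theorem 2.** Under (H1), the following are equivalent.

1. $\lim_{R\to\infty}\limsup_{N\to\infty}\sup_nE\,\pi_n^N(|x|>R)=0$.
2. For every $h$, $\ \sup_nE|\pi_n^Nh-\pi_nh|\to0$ as $N\to\infty$.
3. For every $h$ and $t\in\mathbb R$, as $N\to\infty$,
$$\sup_nE\Big|E_Y e^{it\sqrt N(\pi_n^Nh-\pi_nh)}-e^{-t^2\sigma_n^2(h)/2}\Big|\to0 .$$

Thus the variance studied in [7] describes the error at all times exactly when the particles do not escape. The next condition prevents escape.

**(H2)** There are $\lambda\in(0,1)$ and $c_k=c(Y_k,Y_{k+1})\ge1$ with $E\log c_0<\infty$ such that
$$Q\ell_{k+1}\le\lambda\ell_k+c_k,\qquad \chi\ell_{k+1}\le c_k .$$

To average over the data we also use the following.

**(H3)** $Y$ is strongly mixing at a geometric rate, and $\sup_D\ell_0$ and $\log c_0$ have moments of all orders.

**Theorem 3.** Assume (H1) and (H2).

(a) For every $p\ge1$ there is a stationary sequence $(\Gamma_n)$ of finite functions of $Y$ such that, almost surely, for all $n$, $N$ and $h$,
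$$\big(E_Y|\pi_n^Nh-\pi_nh|^p\big)^{1/p}\le\Gamma_n\|h\|\,N^{-1/2}.$$
In particular, the three statements of Theorem 2 hold.

(b) Assume also (H3) and that, for some $p_0>1$ and $s=\max(p_0,2)$,
$$\sup_{0\le k\le l}E\,\|H_{k,l}\|_{L^s(\eta_k)}^{p_0}<\infty.\tag{1}$$
Then (U$_p$) holds for $1\le p<p_0$.

Part (a) is the tight $L^p$ bound of [7] without the limit $N\to\infty$, and it allows misspecified data. The supremum over $n$ in (U$_p$) cannot in general be moved inside the expectation [10].

**Corollary 4.** Consider the following correctly specified stationary models, with $U_k$ centred nondegenerate Gaussian, $V_k$ standard Gaussian and $0<\lambda<1$.

(a) $X_{k+1}=f(X_k)+U_{k+1}$ and $Y_k=b(X_k)+V_k$, where $f,b$ are Lipschitz, $|b(x)|\ge|x|/C-C$ and $|b(f(x))|\le\lambda|b(x)|+C$.

(b) The stochastic volatility model $X_{k+1}=\lambda X_k+U_{k+1}$, $Y_k=e^{X_k/2}V_k$.

(c) $X_{k+1}=AX_k+U_{k+1}$ and $Y_k=X_k+V_k$, where $A$ has Euclidean operator norm less than one.

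In each case the uniform central limit theorem holds, and (U$_p$) holds for all $1\le p<2$. In case (c), (U$_p$) holds for some $p>2$. In particular,
$$\sup_nE|\pi_n^Nh-\pi_nh|^2\le C\|h\|^2/N .$$

By Theorem 1, the norm in (c) cannot be replaced by the spectral radius. The rate $N^{-1/2}$ is optimal by the fixed-time central limit theorem. No attempt is made to optimize constants.

## 2. Proof of Theorem 1

Selection can move the particle cloud by only about $\sqrt{\log N}$ per step. Far from the data, the filter therefore acts as a saturated controller. In our model each correction reduces the present error but feeds a resonance. This resembles overflow oscillations in digital filters [8]. We show that entering the oscillation is much more likely than leaving it.

Notation in this section is local. Put $a=\sqrt{\log N}$ and $L=1/(1-r^2)$, and assume $r^2\ge1/2$. An *absolute* constant depends on neither $r$ nor $N$. We always take $N$ large given $r$.

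### 2.1 The resonant coordinate

Let $\theta(z)=(1+z/\sqrt3)^6$ and $b=64/27\in(2,3)$. The coefficients of $\theta$ and $\psi$ are nonnegative, with $\theta(1)<16$ and $\psi(1)<31$. Since $\theta(\pm i)=-b$, we have $\theta(z)+b=(1+z^2)\omega(z)$ for a polynomial $\omega$.

Let $\kappa_j$ be the moduli of the Taylor coefficients of $\omega/\theta-1$. Then $\kappa_0=b$ and $\bar\kappa=\sum_j\kappa_j<\infty$.

Let $\mathsf B$ be the backward shift. Let $x$ be the causal solution of $\psi(r\mathsf B)x=u$, and set $w=\theta(r\mathsf B)x$. Then $w+bx=(\omega/\theta)(r\mathsf B)u$, and
$$w_n=-r^2w_{n-2}+u_n,\qquad |bx_n-r^2w_{n-2}|\le\sum_{j\ge0}\kappa_j|u_{n-j}|.\tag{2}$$
Applied to the signal, this gives $\operatorname{Var}Y_n\le CL$ with $C$ absolute.

Construct the particles from independent standard normals $U_k^i$, $k\in\mathbb Z$, $1\le i\le N$. Initial particle $i$ has innovations $(U_k^i)_{k\le0}$. At time $n\ge1$, particle $i$ extends the path of its selected parent with innovation $U_n^i$. Each particle thus carries paths $x,w,u$ satisfying (2).

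Set $E_n=\sum_j\kappa_j\max_i|U_{n-j}^i|$. Jensen's inequality gives $E\exp(E_n^2/4\bar\kappa^2)\le\sqrt2N$. Call time $n$ *$K$-calm* if
$$E_n\le Ka,\qquad \max_iU_n^i\ge a,\qquad \min_iU_n^i\le-a .$$
Then
$$P(n\text{ is not }K\text{-calm})\le\sqrt2N^{1-K^2/4\bar\kappa^2}+2e^{-N^{1/3}}.\tag{3}$$

A *survivor* at time $n$ is a particle selected as a parent at least once. Call time $n$ *$K$-sharp* if every survivor satisfies
$$(x_n-Y_n)^2\le\min_i(x_n^i-Y_n)^2+Ka^2 .$$
A particle violating this has normalized weight at most $N^{-K/2}$. Hence, whatever the particles and the observation, sharpness fails with conditional probability at most $N^{2-K/2}$.

Let $d_n$ be the diameter of the survivors' values $x_n$. For $s=\pm1$, let $m_n(s)$ be the minimum of $sw_n/a$ over survivors. All ancestors of a particle were survivors. So for $n\ge8$,
$$\operatorname{diam}\{x_n^i-U_n^i:i\le N\}\le31\max_{1\le j\le8}d_{n-j}.\tag{4}$$

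**Lemma 5.** Let $n\ge8$ be $K$-calm and $K$-sharp, with $K\ge1$, and let $s=\pm1$.

(i) If $s(Y_n-x_n^i)\ge32Ka$ for all $i$, then $d_n\le a/64$. If also $d_{n-1},\dots,d_{n-8}\le a/64$, then
$$m_n(s)\ge\min\{m_{n-2}(-s)+1/4,\ L/4\}.$$

(ii) The first hypothesis of (i) holds if $m_{n-2}(-s)\ge-1$ and $sY_n\ge33Ka$.

(iii) It also holds if $m_{n-2}(-s)\ge204K$ and $|Y_n|\le Ka$. In this case $sx_n^i\le-33Ka$ for all $i$.

*Proof.* (i) Let $x^*$ maximize $sx_n^i$. It is the value nearest to $Y_n$. A survivor satisfies
$$64Ka\,|x_n-x^*|\le(x_n-Y_n)^2-(x^*-Y_n)^2\le Ka^2 .$$
All values lie on one side of $x^*$, so $d_n\le a/64$. Under the second hypothesis, (4) shows that every survivor has
$$su_n\ge\max_isU_n^i-31a/64-a/64\ge a/2 .$$
By (2), $m_n(s)\ge(1-1/L)m_{n-2}(-s)+1/2$, which implies the claim.

(ii) and (iii) By (2), $b\,sx_n^i\le(K-r^2m_{n-2}(-s))a$. This gives $sx_n^i\le Ka$ in case (ii) and $sx_n^i\le-33Ka$ in case (iii). ∎

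Say that the filter is *locked at $n$* if $d_{n-7},\dots,d_n\le a/64$ and $\max_sm_k(s)\ge L/4$ for $k=n-1,n$.

### 2.2 Locking has a cost exponent independent of $r$

Put $K_0=\max(6,3\bar\kappa)$ and $T_0=8\lceil204K_0+1\rceil$. Both are absolute. Assume $L\ge816K_0$, and put $T=16+T_0+2\lceil L\rceil$.

A block of $T$ consecutive nonnegative times is *favourable* if each of its times is $K_0$-calm and has $|X_n|\le a$. By (3), this has probability tending to one. It is determined by the $\sigma$-field $\mathcal G$ generated by the signal and all the $U_k^i$.

Consider a favourable block in which every time is $K_0$-sharp. The following observations lock the filter, whatever its state at the start of the block.

*Stage 1 (8 steps).* Let $x^*$ be the particle value nearest to $0$, and $s$ its sign. Require $sY_n\in[K_0a,2K_0a]$.

If $|x^*|\le2K_0a$, all survivors are within $3K_0a$ of $Y_n$. Otherwise consider $(x-Y_n)^2-(x^*-Y_n)^2$. It is at least $4|x^*Y_n|>K_0a^2$ for particles of the opposite sign, and at least $(x-x^*)^2$ for the others. In both cases $d_n\le6K_0a$.

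*Stage 2 (8 steps).* By (4), the particle values have diameter at most $(31\cdot6+2)K_0a=188K_0a$. So there is a sign $s$ with $sx_n^i\le94K_0a$ for all $i$. Require $sY_n\in[126K_0a,127K_0a]$. Lemma 5(i) gives $d_n\le a/64$.

At each of the last two times $k$ of this stage, the survivors' values $w_k$ have diameter at most $\theta(1)a/64<a$. Choose signs $s_k$ with $m_k(s_k)\ge-1$, and extend them by $s_n=-s_{n-2}$.

*Stage 3 ($T_0$ steps).* Require $s_nY_n\in[33K_0a,34K_0a]$. By Lemma 5(i) and (ii), $d_n\le a/64$ persists, and $m_n(s_n)\ge204K_0$ at the last two times.

*Stage 4 ($2\lceil L\rceil$ steps).* Require only $|Y_n|\le K_0a$. By Lemma 5(i) and (iii), the filter is locked at the end of the block.

The noise $V_n$ is independent of $\mathcal G$ and of all earlier observations and selections. In Stages 1–3 it must fall in a previously determined interval of length at least $1$ inside $[-128K_0a,128K_0a]$. Including sharpness, each such step has conditional probability at least
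$$\tfrac12(2\pi)^{-1/2}N^{-(128K_0)^2/2}.$$
There are $16+T_0$ such steps. Each step of Stage 4 has conditional probability at least $1/2$. Hence there is an **absolute** integer $\alpha$ such that, given $\mathcal G$ and the past,
$$\text{a favourable block ends locked with probability at least }N^{-\alpha}.\tag{5}$$

### 2.3 Unlocking is less likely

Put $K_1=L/816$. Call $n$ *ordinary* if it is $K_1$-calm and $K_1$-sharp and $|Y_n|\le K_1a$. By Lemma 5(i) and (iii), if the filter is locked at $n-1$ and $n$ is ordinary, then it is locked at $n$ and $\mathcal L_n^N$ occurs. Moreover,
$$P(n\text{ is not ordinary})\le\sqrt2N^{1-K_1^2/4\bar\kappa^2}+2e^{-N^{1/3}}+N^{2-K_1/2}+2N^{-K_1^2/(2CL)}.\tag{6}$$
The three powers of $N$ have exponents tending to $-\infty$ as $r\to1$. Choose $r_0$ so that, for $r>r_0$, the right side is $O(N^{-\alpha-2})$.

Let $n\ge N^{\alpha+2}$, and consider the $N^{\alpha+1}$ consecutive blocks ending at time $n-1$.

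* By Markov's inequality, at least half are favourable with probability $1-o(1)$.
* In that case, by (5), the conditional probability that none ends locked is at most $e^{-N/2}$.
* By (6), all their times and the time $n$ are ordinary with probability $1-O(1/N)$.

These bounds are uniform in $n$. This proves the first assertion, with $\beta=\alpha+2$.

### 2.4 The fully observed model

Write the state equation as $\mathbf X_n=F\mathbf X_{n-1}+e_1U_n$. Let $\mathbf X_n'=F\mathbf X_{n-1}'+\mathbf U_n'$ be an independent stationary process with standard Gaussian noise in $\mathbb R^8$. With $J=\operatorname{diag}(1,\epsilon,\dots,\epsilon)$, observe
$$\mathbf Y_n=J(\mathbf X_n+\epsilon\mathbf X_n')+\mathbf V_n .$$
The state $J(\mathbf X_n+\epsilon\mathbf X_n')$ has the required form, with $A=JFJ^{-1}$.

Realize each particle as $J(\mathbf x+\epsilon\mathbf x')$, using additional innovations $\mathbf U_k'^{\,i}$. Apply the preceding argument to the components $\mathbf x$, with $Y_n$ the first coordinate of $\mathbf Y_n$. Add to the definition of calm the requirement
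$$\sum_{j\ge0}\|F^j\|\max_i\big(|U_{n-j}^i|+|\mathbf U_{n-j}'^{\,i}|\big)+|\mathbf X_n|+|\mathbf X_n'|+\sum_{j\ge2}|V_{n,j}|\le Ma,$$
and include these variables in $\mathcal G$. As in (3), this fails with probability $O(N^{-\alpha-2})$ for some $M=M(r)$ independent of $\epsilon$.

Sharpness is needed only at calm times with $|Y_n|\le\max(127K_0,K_1)a$. At such times, every particle satisfies
$$|\mathbf Y_n-J(\mathbf x+\epsilon\mathbf x')|^2=(Y_n-x_n)^2+\sum_{j\ge2}Y_{n,j}^2+O(\epsilon a^2),$$
with a constant depending only on $r$. Fix $\epsilon$ so small that this error is at most $a^2/2$ and $\epsilon M\le1$.

Sharpness then fails with probability at most $N^{(5-K)/2}$. The first coordinates of the particles and of the signal change by at most $a$. So (5) holds with the same $\alpha$, and a time is still ordinary with probability $1-O(N^{-\alpha-2})$ when $r$ is close to one. The conclusion follows as before. ∎

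## 3. Estimates for the exact filter

Assume (H1) from now on. Constants $C$ are deterministic, independent of $n$, $N$ and $h$, and may change from line to line.

A filter or particle filter *started at $(\tau,\nu)$* has predictor $\nu$ at time $\tau\ge0$. A superscript $\nu$ denotes the corresponding exact quantities.

Put
$$a_k=\inf_Dg_k\cdot\inf_{x\in D}Q(x,D),\qquad \kappa=1+E\log(1/a_0),\qquad \vartheta=e^{-24\kappa}.$$
For a closed ball $B\supset D$, let $\bar g_k=\sup_{B^c}g_k$ and $e_k=1\{\bar g_k>\vartheta\}$. Fix $B$ so large that $Ee_0\le1/32$. Let $\zeta_k=(\log(1/a_k),e_k,\log c_k)$, with $c_k=1$ when (H2) is not assumed.

A finite integer interval $I$, possibly empty, is *attached to $k$* if $I\cup\{k\}$ is an interval. For $0<\epsilon\le1/32$ define
$$\Theta_k(\epsilon)=\sup_{I\text{ attached to }k}\Big(\Big|\sum_{j\in I}(\zeta_j-E\zeta_0)\Big|_\infty-\epsilon|I|\Big),\qquad\Theta_k=\Theta_k(1/32).$$
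These sequences are stationary, and finite by Birkhoff's theorem. An interval attached to $j$ has the form $I_1\setminus I_2$, where $I_2\subset I_1$ are attached to $k$ and $|I_2|\le|j-k|$. Hence
$$\Theta_j\le\Theta_j(\epsilon)\le2\Theta_k(\epsilon)+2\epsilon|j-k|.\tag{7}$$
In particular, $\Theta_j=o(|j|)$ almost surely.

**Lemma 6.** There are $C_0,\gamma>0$ such that the following holds with $K_k=e^{C_0(1+\Theta_k)}$. If $\nu(D),\chi(D)\ge c>0$, $\|h\|\le1$ and $\tau\le k\le l$, then
$$\|H_{k,l}^\nu\|\le\frac{K_k}{c},\qquad\|\varphi_{k,l}^\nu\|\le\frac{K_k}{c^2}e^{-\gamma(l-k)},\qquad|\pi_l^\nu h-\pi_lh|\le\frac{K_\tau}{c^2}e^{-\gamma(l-\tau)}.$$

*Proof.* Let $q_+=\sup q$ and $q_-=\min_{B\times B}q$. For $I$ attached to $k$,
$$\prod_Ia_j\ge e^{-\kappa|I|-\Theta_k},\qquad\sum_Ie_j\le\frac{|I|}{16}+\Theta_k,\qquad\prod_I\frac{\bar g_j}{a_j}\le e^{25\kappa\Theta_k-|I|}.\tag{8}$$
The last bound uses $\bar g_j\le\vartheta^{1-e_j}$.

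*Step 1.* Put $u_j=L_{j,l}1$. Decomposing paths at their first visit to $B$ after time $k$ gives
$$\|u_k\|\le\sum_{j=k+1}^l\bar g_{k+1}\cdots\bar g_{j-1}\,q_+\int_Bu_j+\bar g_{k+1}\cdots\bar g_l .$$
Paths staying in $D$ give $\inf_Du_k\ge a_k\cdots a_l$. Paths staying in $D$ until time $j-1$ give $\inf_Du_k\ge a_k\cdots a_{j-1}q_-\int_Bu_j$. Dividing term by term and using (8),
$$\|L_{k,l}1\|\le e^{C(1+\Theta_k)}\inf_DL_{k,l}1 .$$

*Step 2.* Put $\nu_\tau=\nu$ and $\nu_j=\nu L_{\tau,j-1}Q$ for $j>\tau$. Decomposing at the last visit to $B$ before time $k$ gives
$$\nu_k1\le\sum_{j=\tau}^{k-1}\nu_j(1_Bg_j)\,\bar g_{j+1}\cdots\bar g_{k-1}+\bar g_\tau\cdots\bar g_{k-1}.$$
Also $\nu_k(D)\ge c\,a_\tau\cdots a_{k-1}$ and $\nu_k(D)\ge\nu_j(1_Bg_j)\,q_-|D|\,a_{j+1}\cdots a_{k-1}$. By (8), $\eta_k^\nu(D)\ge ce^{-C(1+\Theta_k)}$. With Step 1 this yields
$$\eta_k^\nu L_{k,l}1\ge c\,e^{-C(1+\Theta_k)}\|L_{k,l}1\|,\tag{9}$$
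which is the first claim.

*Step 3.* We use the pair-chain argument of [13, 6]. Let
$$\Delta(x,x')=L_{k,l}h(x)\,L_{k,l}1(x')-L_{k,l}1(x)\,L_{k,l}h(x').$$
This is $L_{k,l}^{\otimes2}$ applied to the antisymmetric function $h(x)-h(x')$. Both $Q^{\otimes2}$ and multiplication by $g_j^{\otimes2}$ preserve antisymmetry. Therefore $\Delta$ is unchanged if each pair density $q(x,z)q(x',z')$ is reduced by $q_-^21\{x,x',z,z'\in B\}$.

The reduced density is nonnegative. On steps from $B^2$ to $B^2$, it is at most $\rho=1-q_-^2/(2q_+^2)$ times the original.

Let $m=l-k+1$. A pair path with fewer than $m/4$ times outside $B^2$ has at least $m/2-1$ such steps. By (8), any other pair path has at least $m/8-\Theta_k$ times at which its weight $g_j^{\otimes2}$ is at most $\vartheta$. Since $\|L_{k,l}1\|\ge e^{-\kappa m-\Theta_k}$,
$$\|\Delta\|\le2\big(\rho^{m/2-1}+e^{26\kappa\Theta_k-\kappa m}\big)\|L_{k,l}1\|^2 .$$
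Finally,
$$\varphi_{k,l}^\nu(x)=\frac{\eta_k^\nu\Delta(x,\cdot)}{(\eta_k^\nu L_{k,l}1)^2},\qquad\pi_l^\nu h-\pi_lh=\frac{(\eta_k^\nu\otimes\eta_k)\Delta}{\eta_k^\nu L_{k,l}1\cdot\eta_kL_{k,l}1}.$$
Apply (9) to the denominators, taking $k=\tau$ in the second identity. ∎

By (7), the sequence $\Sigma_n=\sum_{k\le n}K_ke^{-\gamma(n-k)}$ is finite and stationary. Since $\sigma_n(h)\le C\|h\|\Sigma_n$, the asymptotic variances are tight.

## 4. The particle error on a finite window

Let $\mathcal F_k$ be generated by $Y$ and the particles up to time $k$. We use the standard martingale decomposition of the unnormalized filter [2], cut off when the normalizing constant is too large. After this cutoff, all moments can be bounded using unbiasedness alone.

**Lemma 7.** Start the particle filter at $(\tau,\nu)$, and let $n\ge\tau$ and $s\ge2$. There is an event $\mathcal B$ such that
$$\big\|(\pi_n^Nh-\pi_n^\nu h)1_{\mathcal B^c}\big\|_{L^s(P_Y)}\le\frac{C_s}{\sqrt N}\sum_{k=\tau}^n\|\varphi_{k,n}^\nu\|_{L^s(\eta_k^\nu)},$$
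$$P_Y(\mathcal B)^{1/s}\le\frac{C_s}{\sqrt N}\sum_{\tau\le k\le l\le n}\|H_{k,l}^\nu\|_{L^s(\eta_k^\nu)}.$$

*Proof.* Let $R_k=\prod_{j=\tau}^{k-1}\eta_j^Ng_j/\eta_j^\nu g_j$, which is $\mathcal F_{k-1}$-measurable. The algorithm gives
$$R_{k+1}\mu_{k+1}f=R_k\,\eta_k^N(g_kQf)/\eta_k^\nu g_k .$$
By induction, $E_Y[R_k\mu_kf]=\eta_k^\nu f$. With $f_k=L_{k,l}f/\eta_k^\nu L_{k,l}1$, the same identity gives the telescoping sum
$$R_{l+1}\pi_l^Nf-\pi_l^\nu f=\sum_{k=\tau}^lR_k(\eta_k^N-\mu_k)f_k.\tag{10}$$

Let $M_l(f)$ be this sum with the factor $1\{R_k\le2\}$ inserted in each term. It is a sum of the martingale differences
$$D_{k,i}=N^{-1}1\{R_k\le2\}R_k\big(f_k(\xi_k^i)-\mu_kf_k\big),$$
ordered lexicographically. They satisfy
$$E_Y|ND_{k,i}|^s\le2^{2s-1}E_Y\big[R_k\mu_k|f_k|^s\big]=2^{2s-1}\eta_k^\nu|f_k|^s .$$
Burkholder's and Minkowski's inequalities give
$$\|M_l(f)\|_s\le C_s\Big(\sum_{k,i}\|D_{k,i}\|_s^2\Big)^{1/2}\le\frac{C_s}{\sqrt N}\sum_{k=\tau}^l\|f_k\|_{L^s(\eta_k^\nu)}.$$

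Let $\mathcal B$ be the event that $|R_{l+1}-1|>1/2$ for some $l\in[\tau,n]$. At the first such $l$, (10) gives $R_{l+1}-1=M_l(1)$. Thus $1_{\mathcal B}\le2\sum_l|M_l(1)|$. On $\mathcal B^c$, (10) gives $|\pi_n^Nh-\pi_n^\nu h|\le2|M_n(h-\pi_n^\nu h)|$. Both claims follow. ∎

**Proposition 8.** Fix $p\ge2$, $0<c\le\chi(D)$ and $A\ge1/\gamma$, and put $m=\lceil A\log N\rceil$. There is a finite stationary sequence $(\Gamma_n')$ of functions of $Y$ such that
$$\big(E_Y|\pi_n^Nh-\pi_nh|^p\big)^{1/p}\le\Gamma_n'\|h\|N^{-1/2}$$
for a particle filter started at $(\tau,\nu)$, in either of the following cases:

* $\nu(D)\ge c$ and $n-2m\le\tau\le n-m$;
* $(\tau,\nu)=(0,\chi)$ and $n\le2m$.

*Proof.* Let $\|h\|\le1$. Let $N_n\ge2$ be the least integer such that $\max_{n-2m\le k\le n}K_k\le N^{1/8}$ for all $N\ge N_n$. It is stationary, and finite by (7).

For $N\ge N_n$, apply Lemmas 6 and 7 with $s=2p$.

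* The error against $\pi_n^\nu h$ on $\mathcal B^c$ has norm at most $C\Sigma_nN^{-1/2}$.
* $P_Y(\mathcal B)^{1/p}\le\big(C(2m+1)^2N^{-3/8}\big)^2\le CN^{-1/2}$.
* $|\pi_n^\nu h-\pi_nh|$ is at most $CN^{1/8}e^{-\gamma m}\le CN^{-1/2}$ in the first case, and zero in the second.

For $N<N_n$, the error is at most $2\le2(N_n/N)^{1/2}$. Take $\Gamma_n'=C(\Sigma_n+\sqrt{N_n})$. ∎

## 5. Proof of Theorem 2

**(3)⇒(2).** Take any sequence $n=n(N)$. By tightness, every subsequence has a further subsequence along which $\sigma_n^2(h)$ converges in law. By Lévy's continuity theorem, $\sqrt N(\pi_n^Nh-\pi_nh)$ converges in law along it. So the error tends to zero in probability and, being bounded, in $L^1$.

**(2)⇒(1).** Lemma 6 gives
$$\pi_n(|x|>R)\le CK_n\sup_{|x|>R}g_n(x)/\|g_n\| .$$
The right side is stationary and tends to zero as $R\to\infty$. Hence $\sup_nE\pi_n(|x|>R)\to0$. Now apply statement (2) to the indicator of $\{|x|>R\}$.

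**(1)⇒(3).** We have $\mu_{k+1}(D)\ge\pi_k^N(|x|\le R)\inf_{|x|\le R}Q(x,D)$. So for each $\delta>0$ there is $c>0$ with $\sup_kP(\mu_k(D)<c)\le\delta$ for large $N$.

Apply Proposition 8, conditionally on $\mathcal F_{n-m-1}$ if $n>2m$. We obtain $M<\infty$ such that, for large $N$,
$$P\big(\sqrt N|\pi_n^Nf-\pi_nf|>M\|f\|\big)\le2\delta\tag{11}$$
for all $n$ and all bounded $f$, which may depend on $Y$. The same type of bound holds for $\mu_n-\eta_n=(\pi_{n-1}^N-\pi_{n-1})Q$. By the conditional Chebyshev inequality, it also holds for $\eta_n^N-\eta_n$.

Fix any sequence $n=n(N)$ and $\|h\|\le1$. Write $\varphi_k=\varphi_{k,n}$, so that $\eta_k\varphi_k=0$. Put
$$Z_k=\sqrt N\eta_k^N\varphi_k,\qquad W_k=\sqrt N(\eta_k^N-\mu_k)\varphi_k,\qquad\rho_k=1/\eta_k^NH_{k,k}.$$
For $k<0$ set $Z_k=W_k=0$ and $\rho_k=1$. Then
$$\sqrt N(\pi_n^Nh-\pi_nh)=\rho_nZ_n,\qquad Z_k=W_k+\rho_{k-1}Z_{k-1}.$$
By (11) and Lemma 6, $Z_k=O_P(1)$ and $\rho_k=1+o_P(1)$, uniformly in $k$. So for each fixed $j$,
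$$\sqrt N(\pi_n^Nh-\pi_nh)=\sum_{k=n-j+1}^nW_k+Z_{n-j}+o_P(1).$$

The particles at time $k$ are conditionally i.i.d., and $\|\varphi_k\|=O_P(1)$. Taylor expansion, followed by (11) for $\mu_k$ with the functions $\varphi_k$ and $\varphi_k^2$, gives
$$E[e^{itW_k}\mid\mathcal F_{k-1}]=e^{-t^2\operatorname{Var}_{\mu_k}(\varphi_k)/2}+o_P(1)=e^{-t^2\eta_k(\varphi_k^2)/2}+o_P(1).$$
The remainder is bounded, so it tends to zero in $L^1$. Conditioning $j$ times shows that
$$E_Y\exp\Big(it\sum_{k>n-j}W_k\Big)-\exp\Big(-\frac{t^2}2\sum_{k>n-j}\eta_k(\varphi_k^2)\Big)\to0\quad\text{in }L^1,$$
where the sums run over $0\le k\le n$.

Finally, (11) and Lemma 6 give $Z_{n-j}=e^{-\gamma j}O_P(1)$, uniformly in $j$. The omitted variance is at most $Ce^{-2\gamma j}\Sigma_{n-j}^2$. Let $N\to\infty$ and then $j\to\infty$. Since the sequence $n(N)$ was arbitrary, statement (3) follows. ∎

## 6. Proof of Theorem 3

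### 6.1 The particles return

Let $\mathcal V_k=\pi_k^N\ell_k$. The weight $g_k=e^{-\ell_k}$ is a decreasing function of $\ell_k$, so Chebyshev's association inequality gives $\mathcal V_k\le\eta_k^N\ell_k$. Such monotonicity is also used in [9, 1].

With $S_l=\sum_{j\ge1}\lambda^{j-1}c_{l-j}$, assumption (H2) now yields, for $l>k\ge0$,
$$E[\mathcal V_l\mid\mathcal F_k]\le\lambda^{l-k}\mathcal V_k+S_l,\qquad E_Y\mathcal V_k\le S_k.\tag{12}$$

Fix any $\epsilon\le1/32$ with $\lambda e^{2\epsilon}<1$. Choose $M$ with $P(\Theta_0(\epsilon)\le M)>1/2$. Since $\log c_j\le C+\Theta_j$, (7) provides a constant $S$ such that $S_k\le S$ whenever $\Theta_k(\epsilon)\le M$. Put $v=2S/(1-\lambda)$.

Choose $R$ so that $\{\ell_0\le2v\}\subset\{|x|\le R\}$ with probability greater than $1/2$. Call $k$ *good* if
$$\Theta_k(\epsilon)\le M\quad\text{and}\quad\{\ell_k\le2v\}\subset\{|x|\le R\}.$$
Goodness depends only on $Y$, is stationary, and has some probability $u>0$. If $k$ is good and $\mathcal V_k\le v$, Markov's inequality gives
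$$\mu_{k+1}(D)\ge c:=\min\Big\{\chi(D),\ \tfrac12\inf_{|x|\le R}Q(x,D)\Big\}.\tag{13}$$

Let $0\le t_1<\dots<t_J$ be good times, and let $\lambda_1=(1+\lambda)/2$. On $\{\mathcal V_{t_j}>v\}$, (12) gives $E[\mathcal V_{t_{j+1}}\mid\mathcal F_{t_j}]\le\lambda_1\mathcal V_{t_j}$. Iterating,
$$P_Y(\mathcal V_{t_j}>v\text{ for all }j\le J)\le\lambda_1^{J-1}S/v\le\lambda_1^J.\tag{14}$$

Given a window length $m$ and $n>2m$, let $\tau-1$ be the first good time $k\in[n-2m,n-m)$ with $\mathcal V_k\le v$. If it exists, we say that a *restart* occurs. The time $\tau-1$ is a stopping time. Conditionally on $\mathcal F_{\tau-1}$, the algorithm is a particle filter started at $(\tau,\mu_\tau)$, and $\mu_\tau(D)\ge c$ by (13).

### 6.2 Proof of (a)

We may assume $p\ge2$. Take $m=\lceil A\log N\rceil$, where $A\ge1/\gamma$ satisfies $\lambda_1^{uA/2}\le e^{-p/2}$.

By Birkhoff's theorem there is a finite stationary sequence $N_n'$ such that $[n-2m,n-m)$ contains at least $um/2$ good times whenever $N\ge N_n'$. For such $N$ and $n>2m$, (14) shows that a restart fails to occur with $P_Y$-probability at most $N^{-p/2}$.

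After a restart, or if $n\le2m$, Proposition 8 applies. For $N<N_n'$ use the trivial bound $2\|h\|$. Thus $\Gamma_n=\Gamma_n'+2+2\sqrt{N_n'}$ works.

Statement (2) of Theorem 2 follows because $E\min(2,\Gamma_0/\sqrt N)\to0$. ∎

### 6.3 Proof of (b)

Write $O(t^{-\infty})$ for a quantity that decays faster than every power of $t$. Let $\|h\|\le1$.

*Step 1: good times are frequent.* We use Yokoyama's inequality [19]. For a centred, stationary, geometrically strongly mixing sequence with all moments, a sum of $j$ consecutive terms has $L^r$ norm at most $C_r\sqrt j$, for every $r$. By (H3), this applies to each coordinate of $\zeta_k-E\zeta_0$.

There are $j+2$ intervals of length $j$ attached to $0$. Markov's inequality and a union bound therefore give
$$P(\Theta_0>t)=O(t^{-\infty}).\tag{15}$$

Define *$t$-good* times like good times, but with the supremum in $\Theta_k(\epsilon)$ restricted to $|I|\le t$. The same union bound shows that a given time is $t$-good but not good with probability $O(t^{-\infty})$.

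Being $t$-good has probability at least $u$ and depends only on $Y_{k-t},\dots,Y_{k+t+1}$. By mixing, among $t$ times spaced $4t$ apart, none is $t$-good with probability at most $(1-u)^t+O(t^{-\infty})$. Apply this to $t$ consecutive intervals of length $4t^2$. An interval of length $4t^3$ then contains at least $t$ good times, except with probability $O(t^{-\infty})$.

Take $m=\lceil N^\delta\rceil$ with $\delta=(p_0-p)/(4p_0)$. By (14), a restart fails to occur with probability $O(N^{-\infty})$, uniformly in $n>2m$.

*Step 2: comparison after a restart.* Choose $\epsilon$ in §6.1 so small that $2C_0\epsilon\le\gamma/(2s)$. Put $\nu=\mu_\tau$. Since $\tau-1$ is good, (7) and Lemma 6 give, for $k\ge\tau$,
$$K_k\le Ce^{\gamma(k-\tau)/(2s)},\qquad\|\eta_k^\nu-\eta_k\|_{\rm TV}\le Ce^{-\gamma(k-\tau)}.$$
As $\|H_{k,l}\|\le K_k/c$, it follows that
$$|\eta_k^\nu H_{k,l}-1|+|\eta_k^\nu(H_{k,l}^s)-\eta_k(H_{k,l}^s)|\le Ce^{-\gamma(k-\tau)/2}.$$
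Put $I_{k,l}=\|H_{k,l}\|_{L^s(\eta_k)}\ge1$, and note that $H_{k,l}^\nu=H_{k,l}/\eta_k^\nu H_{k,l}$. When $k-\tau$ exceeds a suitable constant, we obtain
$$\|H_{k,l}^\nu\|_{L^s(\eta_k^\nu)}\le CI_{k,l}.\tag{16}$$
For smaller $k-\tau$, (16) follows from $\|H_{k,l}^\nu\|\le K_k/c\le C$.

Since $|\varphi_{k,n}^\nu|\le2H_{k,n}^\nu$, Lemma 6 and (16) also give
$$\|\varphi_{k,n}^\nu\|_{L^s(\eta_k^\nu)}\le CJ_k,\qquad J_k=\min\{I_{k,n},K_ke^{-\gamma(n-k)}\}.$$
If $n\le2m$, take $(\tau,\nu)=(0,\chi)$. Both bounds then hold directly.

*Step 3: averaging over the data.* Apply Lemma 7 conditionally on $\mathcal F_{\tau-1}$. For the event $\mathcal B$, use $x\le x^{p_0/s}$ for $x\in[0,1]$. After a restart, $|\pi_n^\nu h-\pi_nh|\le Ce^{-\gamma m}$. Hence
$$E|\pi_n^Nh-\pi_nh|^p\le\frac C{N^{p/2}}E\Big(\sum_{k=0}^nJ_k\Big)^p+\frac C{N^{p_0/2}}E\Big(\sum_{(n-2m)_+\le k\le l\le n}I_{k,l}\Big)^{p_0}+O(N^{-\infty}).$$
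By (1), the second term is at most $Cm^{2p_0}N^{-p_0/2}\le CN^{-p/2}$. For the first, Hölder's inequality and (1) give
$$\|J_k\|_{L^p(P)}\le e^{-\gamma(n-k)/2}+C\,P\big(K_0>e^{\gamma(n-k)/2}\big)^{1/p-1/p_0}.$$
By (15), this is summable in $n-k$. This proves (U$_p$). ∎

## 7. Proof of Corollary 4

### 7.1 Assumptions (H1)–(H3)

Model (c) is a special case of (a). In (a), take $\ell_k(x)=|Y_k-b(x)|^2/2$. We have
$$|Y_{k+1}-b(f(x)+U)|\le\lambda|Y_k-b(x)|+C(1+|Y_k|+|Y_{k+1}|+|U|).$$
The inequality $(\lambda x+y)^2\le\lambda x^2+y^2/(1-\lambda)$ then gives the drift inequality in (H2), with $c_k=C(1+|Y_k|^2+|Y_{k+1}|^2)$.

In (b), put $z_k=\log Y_k^2$. Take $\ell_k(x)=\Psi(x-z_k)$, where $\Psi(t)=(t+e^{-t}-1)/2\ge0$. Convexity gives
$$Q\ell_{k+1}(x)\le\lambda\ell_k(x)+(1-\lambda)\,E_U\Psi\Big(\frac{\lambda z_k-z_{k+1}+U}{1-\lambda}\Big).$$
So we may take $c_k=\exp\{C(1+|z_k|+|z_{k+1}|)\}$.

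For every $j$, the function $1+|b|^j$ in (a), or $1+|x|^j$ in (b), satisfies a geometric drift condition. Compact sets are small. By the geometric ergodic theorem [15, Theorem 15.0.1], the signal is geometrically ergodic and $\chi$ has all moments. So $Y$ is geometrically mixing.

In (a), $Y_0$ has all moments. In (b), $\chi$ is Gaussian, and both $Y_0$ and $z_0$ have all moments. This gives $\chi\ell_{k+1}\le c_k$ for large $C$ and the remaining parts of (H1) and (H3).

It remains to verify (1). For $p_0=2$ it is a bound on a $\chi^2$ mutual information, a quantity that also governs parametric rates for smoothed empirical measures [11].

Condition on $Y_0,\dots,Y_{k-1}$. Then $X_k\sim\eta_k$. Let $\rho_x$ be the density of $(Y_k,\dots,Y_l)$ given $X_k=x$, and let $\rho=\int\rho_x\,\eta_k(dx)$. Then $H_{k,l}(x)=\rho_x/\rho$, evaluated at the observations.

These observations are obtained from $(Y_k,X_{k+1})$ by a kernel that does not depend on $x$. By Jensen's inequality, integrals $\int(dP/dP')^t\,dP'$ with $t\ge1$ cannot increase under such a kernel.

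### 7.2 Condition (1) for every $p_0\in(1,2)$

Partition $\mathbb R^d$ into cubes $G_j$ of side $1/2$. For $x,x'$ in the same cube,
$$\int\rho_x^2/\rho_{x'}\le C,\tag{17}$$
uniformly in $k$ and $l$. Indeed, it suffices to check this for the laws of $(Y_k,X_{k+1})$. For Gaussians with a common covariance, the integral is the exponential of the squared Mahalanobis distance between the means. For $N(0,e^x)$ and $N(0,e^{x'})$ it equals $(t(2-t))^{-1/2}$, where $t=e^{x-x'}\in[e^{-1/2},e^{1/2}]$.

For cubes with $w_j=\eta_k(G_j)>0$, put
$$\bar\rho_j=\int\rho_x\,\eta_k(dx\mid G_j),\qquad u_j=\bar\rho_j^{-2}\int\rho_x^2\,\eta_k(dx\mid G_j)\ge1 .$$
Convexity of $1/t$ and (17) give $\int u_j\bar\rho_j\le C$.

Let $\theta=p_0/2\in(1/2,1)$. Since $w_j\bar\rho_j\le\rho$ and $t\mapsto t^\theta$ is subadditive,
$$\big(\eta_k(H_{k,l}^2)\big)^\theta=\Big(\sum_j\frac{u_j}{w_j}\Big(\frac{w_j\bar\rho_j}\rho\Big)^2\Big)^\theta\le\sum_ju_jw_j^{-\theta}\,\frac{w_j\bar\rho_j}\rho .$$
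Integrate against $\rho$, and then over the earlier observations. Since $Ew_j=\chi(G_j)$,
$$E\|H_{k,l}\|_{L^2(\eta_k)}^{p_0}\le C\sum_jEw_j^{1-\theta}\le C\sum_j\chi(G_j)^{1-\theta}.$$
The last sum is finite because $\chi$ has all moments.

### 7.3 Condition (1) for some $p_0>2$ in case (c)

The conditional expectation of $\eta_k(H_{k,l}^{p_0})$ is $\int(dP/dP')^{p_0}dP'$. Here $P$ is the conditional joint law of $X_k$ and $(Y_k,\dots,Y_l)$, and $P'$ is the product of its two marginals. It is bounded by the same integral for the Gaussian pair $X_k$ and $(Y_k,X_{k+1})$.

Let $r_1,\dots,r_d$ be the canonical correlations of that pair. Under the joint law, the log density ratio is distributed as
$$\sum_j\Big[-\tfrac12\log(1-r_j^2)+\tfrac12r_j(Z_j^2-Z_j'^2)\Big],$$
with independent standard normals $Z_j,Z_j'$. If $(p_0-1)\max_jr_j<1$, the integral therefore equals
$$\prod_j(1-r_j^2)^{-(p_0-1)/2}\big(1-(p_0-1)^2r_j^2\big)^{-1/2}.$$

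Let $P_k$ be the covariance of $\eta_k$ and $\Sigma$ that of $U_k$. The numbers $r_j^2/(1-r_j^2)$ are the eigenvalues of $P_k^{1/2}(I+A^\top\Sigma^{-1}A)P_k^{1/2}$. Since $P_k\le\operatorname{Cov}X_0$, there is $r_*<1$ with $r_j\le r_*$ for all $j$ and $k$.

So (1) holds for $2<p_0<1+1/r_*$, and Theorem 3 completes the proof. ∎
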